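# Good reduction of Anderson motives from the isocrystal at one place

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl and Hüsken characterized good reduction of an Anderson $A$-motive by a condition over a ring of bounded power series. We give criteria that use only the isocrystal of the generic fibre at one place. In generic characteristic, an $A$-motive has good reduction if and only if its Galois representation at the residual characteristic is crystalline. In special characteristic, the exact analogue of de Jong's criterion holds for all mixed $A$-motives and fails in general. At infinity, a pure $A$-motive has good reduction if and only if its Tate module is unramified, which settles a problem left open by Mornev.

## 1. Introduction

### 1.1. Setting

Let $C$ be a smooth projective geometrically connected curve over $\mathbb F_q$, let $\infty$ be a closed point, and put $A=\Gamma(C\smallsetminus\{\infty\},\mathcal O_C)$. For an $\mathbb F_q$-algebra $B$ put $A_B=A\otimes B$ and $\sigma=\mathrm{id}\otimes\mathrm{Frob}_q$.

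Let $R\supset\mathbb F_q$ be any discrete valuation ring, with fraction field $L$, residue field $k$ and uniformizer $\pi$. Fix an $\mathbb F_q$-algebra map $c\colon A\to R$. Put $\varepsilon=c^{-1}(\pi R)$ and $J=(a\otimes1-1\otimes c(a):a\in A)$. The characteristic is *generic* if $\ker c=0$, and *special* otherwise. In the special case $\ker c=\varepsilon$.

An *$A$-motive* over $B\in\{R,L\}$ is a finite projective $A_B$-module $M$ with an isomorphism $\tau\colon\sigma^*M[J^{-1}]\to M[J^{-1}]$. An $A$-motive over $L$ has *good reduction* if it comes from one over $R$. A model of an effective motive is automatically effective, so this agrees with the notion in [HH] (see [HH, Theorem 4.7]).

For a place $v$ of $C$, with residue field $\mathbb F_v$ and uniformizer $z$, put
$$O_{v,B}=(\mathbb F_v\otimes B)[[z]],\qquad Q_{v,B}=O_{v,B}[1/z].$$
The ring $Q_{v,R}$ is a finite product of principal ideal domains. The *isocrystal* of an $A$-motive $M$ over $L$ is $M_v=M\otimes_{A_L}Q_{v,L}$. We say that $M_v$ has *good reduction* if it has a basis in which the matrix of $\tau$ lies in $\mathrm{GL}_r(Q_{v,R}[J^{-1}])$.

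The motive $M$ is *pure* if $M_\infty$ is isoclinic, and its weight is then minus the slope. It is *mixed* if it has a filtration $0=M_0\subset\dots\subset M_s=M$ by saturated submotives whose quotients are pure of strictly increasing weights (see [Gaz]). Motives of Drinfeld modules are pure.

### 1.2. Previous results

* **At a finite place $v\ne\varepsilon$.** The motive has good reduction if and only if its $v$-adic Galois representation is unramified. This is due to Takahashi [Ta] for Drinfeld modules and to Gardeyn [Ga1] in general; see also [Gaz].

* **At $v=\varepsilon$.** Suppose that $R$ is complete, $[k:k^p]<\infty$ and $M$ is effective. Hartl and Hüsken [HH, Corollary 6.6] proved that $M$ has good reduction if and only if $M\otimes O_{\varepsilon,R}[1/\pi]$ comes from a local shtuka over $R$.

* **At $v=\infty$.** Mornev [Mo, Theorem 1.1.1] proved that a Drinfeld module has good reduction if and only if its $\infty$-adic Tate module is unramified. The case of pure $A$-motives is left open in [Mo, §1.6].

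The hypothesis of [HH] requires an isomorphism with *bounded* coefficients: over $R[[z]][1/\pi]$ rather than $L[[z]]$, when $\deg\varepsilon=1$. By contrast, the criteria of Grothendieck [SGA7, IX.5.13] and de Jong [dJ, 2.5] involve only the $p$-divisible group of the generic fibre. The full faithfulness theorems of [An] and [HK] concern two objects already known to extend over $R$, so they do not directly remove the boundedness requirement.

### 1.3. New results

**Theorem A.** *Let $M$ be an $A$-motive over $L$. If $M$ has good reduction, then so does $M_v$ for every place $v$. In the other direction:*

1. *If $v\neq\ker c$ is a finite place and $M_v$ has good reduction, then $M$ has good reduction.*
2. *In special characteristic, if $M$ is mixed and $M_\varepsilon$ has good reduction, then $M$ has good reduction.*
3. *If $M$ is mixed, then $M_\infty$ has good reduction if and only if every pure quotient $M_i/M_{i-1}$ has good reduction.*
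4. *In special characteristic, if $M_\varepsilon$ and $M_\infty$ both have good reduction, then $M$ has good reduction, whether or not it is mixed.*

Part (1) for $v\ne\varepsilon$ is Gardeyn's theorem, and part (3) for Drinfeld modules is Mornev's. To my knowledge the remaining converse statements are new. Section 6 shows that (2) fails without mixedness, and that $M_\infty$ does not detect good reduction of a mixed motive.

**Corollary.**

* (i) *Let $R$ be complete, $c$ injective and $\varepsilon\neq0$. An $A$-motive has good reduction if and only if its rational $\varepsilon$-adic Galois representation is crystalline in the sense of [HK], that is, comes from a local shtuka over $R$.*
* (ii) *In special characteristic, a mixed $A$-motive $M$ has good reduction if and only if its local shtuka $M\otimes O_{\varepsilon,L}$ extends over $R$. An extension up to isogeny suffices.*
* (iii) *A pure $A$-motive has good reduction if and only if its $\infty$-adic Tate module is unramified.*

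Here (i) follows from (1), because an isocrystal of slope zero is determined by its Galois representation. Part (ii) follows from (2). Part (iii) follows from (3) and Mornev's theorem that an isoclinic isocrystal has good reduction if and only if its Tate module is unramified (see [Mo, §1.4]).

Part of Theorem A extends to shtukas with arbitrarily many legs. Let $F=L(C)$, and let $\mathcal O\subset F$ be the local ring of $C_R$ at the generic point of $C_k$. Let $M$ be a $\sigma$-module over $F$, as defined in §2.

We say that $M$ has *good reduction* if $\tau$ has a matrix in $\mathrm{GL}_r(\mathcal O)$. If $M$ comes from a shtuka on $C_L$, this means that the shtuka extends to $C_R$ (§4). We call $M$ *semistable* if, over the completion of $F$, it is a successive extension of modules with good reduction.

Let $Q_{v,R}^\sharp$ be the localization of $Q_{v,R}$ at all elements that become units in $Q_{v,k}$. An isocrystal over $Q_{v,L}$ is *weakly good* if $\tau$ has a matrix in $\mathrm{GL}_r(Q^\sharp_{v,R})$. Good reduction implies weak goodness, since $a\otimes1-1\otimes c(a)$ is a unit in $Q_{v,k}$ for every nonconstant $a\in A$.

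**Theorem B.** *Let $M$ be a $\sigma$-module over $F$ and let $v$ be any place.*

1. *If $M_v$ is isoclinic and embeds in a weakly good isocrystal, then $M$ has good reduction.*
2. *Whether $M$ is semistable depends only on the isomorphism class of $M_v$. If $M_v$ is weakly good, then $M$ is semistable.*

### 1.4. Method

The hypotheses concern the field $k((\pi))((z))$, whereas good reduction is detected over $k((z))((\pi))$ (§2). Section 3 compares the two over their common subfield $\operatorname{Frac}k[[\pi,z]]$. The only information lost is a unipotent twist of positive slope. Section 5 excludes this twist by the product formula on $C$.

Proposition 3.1 adapts de Jong's highest slope argument [dJ, §8]; see also [Ke1]. In the $p$-adic setting, Kedlaya [Ke2] observed that full faithfulness can fail for Frobenius modules without a connection. The use of lattices at the generic point of the special fibre goes back to Drinfeld, L. Lafforgue and Gardeyn [Ga2].

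## 2. Modules over $\kappa((\pi))$

Given a field with an endomorphism $\sigma$, a *$\sigma$-module* is a finite-dimensional vector space with a $\sigma$-linear map $\tau$ that sends bases to bases. Every $\tau$-stable subspace is a $\sigma$-module, as is the quotient by it. We call such subspaces *submodules*. Spaces of linear maps are $\sigma$-modules by the rule $\tau(f)\circ\tau=\tau\circ f$.

In this section $(\kappa,\sigma)$ is any field with an endomorphism, $q\geq 2$, and
$$E=\kappa((\pi)),\qquad \sigma\Big(\sum a_i\pi^i\Big)=\sum\sigma(a_i)\pi^{qi}.$$
For a $\sigma$-module $W$ over $\kappa$ write $W((\pi))=W\otimes_\kappa E$. A $\sigma$-module over $E$ is *good* if $\tau$ has a matrix in $\mathrm{GL}_r(\kappa[[\pi]])$. It is *semistable* if it is a successive extension of good modules.

For a $\sigma$-module $V$ over $E$, let $V^{(n)}$ be the span of $\tau^n(V)$ over $E^{(n)}=\kappa((\pi^{q^n}))$. Then
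$$V^{(n+1)}\subset V^{(n)},\qquad \tau V^{(n)}\subset V^{(n+1)},\qquad V=V^{(n)}\otimes_{E^{(n)}}E.$$
As for the horizontal sections of a Frobenius-divided module, put
$$D(V)=\bigcap_nV^{(n)}.$$
Clearly $D(W((\pi)))=W$.

**Lemma 2.1.**

* (a) *If $V$ has matrix $T\in\mathrm{GL}_r(\kappa[[\pi]])$, then $V\cong W((\pi))$, where $W$ has matrix $T\bmod\pi$. Subquotients of good modules are good, and subquotients of semistable modules are semistable.*
* (b) *$D(V)$ is a $\sigma$-module over $\kappa$, and $D(V)\otimes_\kappa E\to V$ is injective. This map is bijective if and only if $V$ is good.*
* (c) *Let $\kappa\subset\kappa'$ be any field extension compatible with $\sigma$, and put $V'=V\otimes_E\kappa'((\pi))$. Then $D(V')=D(V)\otimes_\kappa\kappa'$.*
* (d) *Goodness and semistability are each preserved and reflected by the base change in (c). The same holds for replacing $(q,\sigma,\tau)$ by $(q^d,\sigma^d,\tau^d)$.*

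*Proof.* (a) We use Dwork's trick. Put $T_0=T\bmod \pi$. The map $X\mapsto T\sigma(X)T_0^{-1}$ is a contraction of $1+\pi\mathrm M_r(\kappa[[\pi]])$, and its fixed point is the required change of basis.

A submodule meets $\kappa[[\pi]]^r$ in a $\tau$-stable direct summand. In an adapted basis the matrix of $\tau$ is block triangular and invertible over $\kappa[[\pi]]$. Its diagonal blocks are therefore invertible, so the submodule and the quotient are good. For semistable modules, use the induced filtrations.

(b) Take a minimal $E$-linearly dependent family in $D(V)$. It has a unique relation whose first coefficient is $1$. Since $V=V^{(n)}\otimes_{E^{(n)}}E$, all coefficients lie in $E^{(n)}$ for every $n$, hence in $\kappa$. This proves injectivity.

The map $\tau$ preserves $D(V)$ and preserves $E$-linear independence, so $D(V)$ is a $\sigma$-module. The last assertion follows from (a).

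(c) Put $E'=\kappa'((\pi))$. A $\kappa$-linear form $\ell\colon\kappa'\to\kappa$, applied coefficientwise, gives an $E$-linear map $E'\to E$. The induced map $V'\to V$ sends $V'^{(n)}$ into $V^{(n)}$, hence $D(V')$ into $D(V)$.

These maps separate the elements of $(V/E\,D(V))\otimes_EE'$. Therefore $D(V')\subset E'D(V)$, and (b) gives $\dim D(V')\le\dim D(V)$. The inclusion $D(V)\otimes\kappa'\subset D(V')$ is clear.

(d) Passing to $\tau^d$ does not change $D(V)$. By (a) and (b), $V$ is semistable if and only if iterating $V\mapsto V/E\,D(V)$ reaches zero. Now apply (b) and (c). ∎

For the rest of this section assume that $\sigma$ is bijective on $\kappa$. A *normal datum* $(W,\nu)$ consists of a $\sigma$-module $W$ over $\kappa$ and a finite sum
$$\nu=\sum_{n>0,\ q\nmid n}\nu_n\pi^{-n},\qquad\nu_n\in\operatorname{End}_\kappa(W),$$
such that $\nu_nW_i\subset W_{i-1}$ for some filtration $0=W_0\subset\dots\subset W_s=W$ by submodules. Let $V(W,\nu)$ be the space $W((\pi))$ with the operator $(1+\nu)\tau_W$.

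**Lemma 2.2.**

* (a) *Every semistable module is isomorphic to some $V(W,\nu)$.*
* (b) *$D(V(W,\nu))$ is a submodule of $W$ killed by all $\nu_n$. In particular, $V(W,\nu)$ is good if and only if $\nu=0$.*
* (c) *Every submodule of $V(W,\nu)$ equals $W'((\pi))$ for a subspace $W'\subset W$ stable under $\tau_W$ and all $\nu_n$.*

*Proof.* (a) This is a version of Artin–Schreier reduction. Take a filtration with quotients $G_i((\pi))$ and split it as a filtration of vector spaces. Put
$$G=\bigoplus_iG_i,\qquad \mathfrak m_\delta=\bigoplus_i\operatorname{Hom}(G_{i+\delta},G_i),\qquad\mathfrak m=\bigoplus_{\delta>0}\mathfrak m_\delta .$$
Then $V=G((\pi))$, with operator $u\tau_G$ for some $u\in1+\mathfrak m((\pi))$.

Conjugation by $1+X$, with $X\in\mathfrak m_\delta((\pi))$, replaces $u$ by $(1+X)^{-1}u(1+\tau X)$. It leaves the components of degree less than $\delta$ unchanged and adds $\tau X-X$ in degree $\delta$.

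In this way we can remove any $Y\in\pi\mathfrak m_\delta[[\pi]]$, by taking $X=\sum_{i\ge0}\tau^iY$. We can also replace a term $y\pi^{-qn}$ by $\tau^{-1}(y)\pi^{-n}$. Treating $\delta=1,2,\dots$ in turn, we reach
$$u=u_0+\sum_{n>0,\ q\nmid n}u_n\pi^{-n},\qquad u_0\in1+\mathfrak m,\quad u_n\in\mathfrak m.$$
Take $W=(G,u_0\tau_G)$ and $\nu_n=u_nu_0^{-1}$.

(b) Put $D=D(V(W,\nu))$. Since $\sigma$ is bijective on $\kappa$, we have $\tau D=D$. We prove by descending induction on $i$ that every $x=\sum x_j\pi^j\in D$ has $x_j\in W_i$ for all $j\ne0$. This is clear for $i=s$. If it holds for $i$, then
$$\tau x\equiv\sum_j\tau_W(x_j)\pi^{qj}+\nu\,\tau_W(x_0)\pmod{W_{i-1}((\pi))}.\tag{2.1}$$

Let $Z$ be the set of $j\ne0$ such that $x_j\notin W_{i-1}$ for some $x\in D$. It is bounded below, because $D$ is finite-dimensional. No exponent in $\nu$ is divisible by $q$, so (2.1) gives $qZ\subset Z$. Thus $Z$ has no negative elements. Since $D=\tau D$, (2.1) also shows that every positive element of $Z$ lies in $qZ$. Hence $Z$ is empty, which completes the induction.

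So $D\subset W$. For $x\in D$, the element $\tau_Wx+\nu\tau_Wx$ lies in $W$, which forces $\nu\tau_Wx=0$. Thus $D=\tau_WD$ and $\nu D=0$.

(c) A nonzero submodule $V'$ is semistable, so $D'=D(V')\ne0$. By (b), $D'$ is a submodule of $W$ killed by $\nu$. Apply induction on the dimension to $V'/D'((\pi))\subset V(W/D',\nu)$. ∎

## 3. Comparing the two completions

We recall the Dieudonné–Manin classification [La, Theorem 2.4.5]. Let $\Omega\supset\mathbb F_q$ be a field, and let $\sigma$ act on $\Omega((z))$ by $q$-th powers on coefficients. Over $\overline\Omega((z))$, every $\sigma$-module is a direct sum of isoclinic parts. The part of slope $a/b$, in lowest terms, has a basis of vectors satisfying $\tau^bw=z^aw$. We use the following standard consequences.

* Slopes add under tensor products and change sign under duality. Their multiplicities add in exact sequences.
* The sum of the slopes is the $z$-order of the determinant of a matrix of $\tau$.
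* If all slopes are nonnegative, there is a $\tau$-stable $\Omega[[z]]$-lattice.
* All slopes are positive if and only if the matrices of $\tau^n$ tend to zero $z$-adically.

In this section $k$ is algebraically closed and $R=k[[\pi]]$. Put
$$S=k[[\pi,z]],\qquad K=\operatorname{Frac}S,\qquad\Gamma=L((z)),\qquad\mathcal E=k((z))((\pi)).$$
The field $K$ embeds in both $\Gamma$ and $\mathcal E$. These embeddings respect $\sigma$, which fixes $z$ and is the $q$-th power on $R$. We write $R((z))=S[1/z]$.

The *slopes* of a $\sigma$-module $P$ over $K$ are those of $P_\Gamma$. Let $P^+$ be the largest submodule of $P$ all of whose slopes are positive.

**Proposition 3.1.** *Every $\tau$-invariant element $f\in P_\Gamma$ lies in $P+(P^+)_\Gamma$.*

*Proof.* Assume $f\ne0$. Evaluation at $f$ is a $K$-linear map $\phi\colon P^\vee\to\Gamma$ with $\phi\tau=\sigma\phi$. Put $X=P^\vee/\ker\phi$, and extend $\phi$ linearly to a map $X\otimes_K\overline L((z))\to\overline L((z))$. Let $a/b$ be the largest slope of $X$, in lowest terms. Let $\overline R$ be the valuation ring of $\overline L$.

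*Step 1: bounding eigenvectors.* The operator $z^a\tau^b$ on $X^\vee$ has nonnegative slopes, so it preserves an $L[[z]]$-lattice. Intersecting with $X^\vee$ gives a stable lattice over $K\cap L[[z]]=S_{(z)}$. Choose a basis of it and let $x_1,\dots,x_m$ be the dual basis of $X$. The matrix $T_b$ of $\tau^b$ in this basis satisfies
$$z^aT_b^{-1}=g^{-1}\Theta,\qquad g\in S\smallsetminus zS,\quad\Theta\in\mathrm M_m(S).$$

Choose $\omega\in\overline L[[z]]^\times$ with $\sigma^b\omega=g\omega$, by solving successively for its coefficients. Suppose that $w\in X\otimes\overline L((z))$ satisfies $\tau^bw=z^aw$. The coordinate vector $y=\sum y_nz^n$ of $\omega w$ then satisfies $\sigma^by=\Theta y$. For the maximum norm this gives
$$|y_n|^{q^b}\le\max_{i\le n}|y_i|.$$
Since $y_n=0$ for $n\ll0$, induction gives $|y_n|\le1$ for all $n$. The same argument applies to $\omega$. Thus
$$\omega\in\overline R[[z]],\qquad\omega w=\sum_j\beta_jx_j\quad\text{with }\beta_j\in\overline R((z)).$$

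*Step 2: projecting to $L$.* The field $L$ is complete and discretely valued, hence spherically complete. By the Hahn–Banach theorem [Sch, §9], the $L$-linear forms $\rho\colon\overline L\to L$ with $\rho(\overline R)\subset R$ separate points.

Applied coefficientwise, such a $\rho$ is a $\Gamma$-linear map $\overline L((z))\to\Gamma$ that sends $\overline R((z))$ into $R((z))\subset K$. For $w$ as in Step 1 we obtain
$$\rho\big(\omega\,\phi(w)\big)=\sum_j\rho(\beta_j)\,\phi(x_j)\in\phi(X).\tag{3.1}$$
The elements $\phi(x_j)$ are linearly independent over $K$. So if $\phi(w)=0$, then $\rho(\beta_j)=0$ for all $\rho$ and $j$, and hence $w=0$.

*Step 3: the largest slope.* Take $w\neq0$ as in Step 1. Then $\phi(w)\ne0$ and $\sigma^b\phi(w)=z^a\phi(w)$. Comparing $z$-orders gives $a=0$, so $b=1$.

By Step 2, $\phi$ embeds the $\mathbb F_q((z))$-space of invariants of $X\otimes\overline L((z))$ into $\mathbb F_q((z))$. Hence slope $0$ has multiplicity one, and some invariant $w$ has $\phi(w)=1$. Choose $\rho$ with $\rho(\omega)\ne0$. By (3.1), $\phi(X)$ contains the nonzero element $\rho(\omega)$ of $K$.

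Therefore $\phi(e)=1$ for some $e\in X$. As $\phi$ is injective on $X$, we have $\tau e=e$. All slopes of $X/Ke$ are negative.

*Step 4.* We have $(X/Ke)^\vee\subset X^\vee\subset P$ and $f\in(X^\vee)_\Gamma$, with $\langle e,f\rangle=1$. Choose $f_0\in X^\vee$ with $\langle e,f_0\rangle=1$. Then $f-f_0\in((X/Ke)^\vee)_\Gamma\subset(P^+)_\Gamma$. ∎

**Corollary 3.2.** *Let $P$ and $N$ be $\sigma$-modules over $K$.*

* (a) *If $P$ is isoclinic and $P_\Gamma$ embeds in $N_\Gamma$, then $P$ is a subquotient of $N$.*
* (b) *The submodule $\mathfrak u=\operatorname{End}(N)^+$ is a nilpotent subalgebra. If $P_\Gamma\cong N_\Gamma$, then $P\cong(N,u\tau_N)$ for some $u\in1+\mathfrak u$.*
* (c) *If $P_\Gamma\cong N_\Gamma$, then $P_{\mathcal E}$ is semistable if and only if $N_{\mathcal E}$ is.*

*Proof.* (a) Let $f$ be the embedding and $\lambda$ the slope of $P$. Let $N'$ be the image of the evaluation map $\operatorname{Hom}(P,N)^+\otimes P\to N$. All its slopes exceed $\lambda$, so the map $P_\Gamma\to(N/N')_\Gamma$ induced by $f$ is injective. By Proposition 3.1 applied to $\operatorname{Hom}(P,N)$, this map is defined over $K$.

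(b) The product $\mathfrak u^i$ is a quotient of $\mathfrak u^{\otimes i}$, whose slopes are positive and tend to infinity with $i$. So $\mathfrak u$ is a nilpotent subalgebra.

Let $f\colon N_\Gamma\to P_\Gamma$ be an isomorphism. Put $H=\operatorname{Hom}(N,P)$ and $H'=\operatorname{Hom}(P,N)$. Using Proposition 3.1, write
$$f=f_0+f_1,\qquad f^{-1}=g_0+g_1,$$
with $f_0\in H$, $f_1\in (H^+)_\Gamma$, $g_0\in H'$ and $g_1\in (H'^+)_\Gamma$.

The class of $g_0$ in $H'/H'^+$ is invariant. Thus $G=Kg_0+H'^+$ is a submodule with nonnegative slopes, and $G\circ H^+\subset\mathfrak u$. Since $f^{-1}\in G_\Gamma$, we get
$$h:=f^{-1}f_0=1-f^{-1}f_1\in1+\mathfrak u_\Gamma .$$
In particular $f_0$ is invertible. It transports $\tau_P$ to $u\tau_N$, where
$$u=f_0^{-1}\tau(f_0)=h^{-1}\tau(h)\in\operatorname{End}_K(N)\cap(1+\mathfrak u_\Gamma)=1+\mathfrak u .$$

(c) The operators $\tau_N$ and $u\tau_N$ preserve the filtration $\mathfrak u^iN$ and agree on its quotients. Apply Lemma 2.1(a). ∎

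**Corollary 3.3.** *Suppose that $P_\Gamma\cong N_\Gamma$ and that $N$ has a matrix in $\mathrm{GL}_r(R((z)))$. Then $P_{\mathcal E}$ has a finite decreasing filtration $(\mathrm{Fil}^\lambda)_{\lambda\in\mathbb Q}$ by submodules such that each $\mathrm{gr}^\lambda$ is good and $D(\mathrm{gr}^\lambda)$ is isoclinic of slope $\lambda$ over $k((z))$.*

*Proof.* Use the notation of Corollary 3.2(b). By Lemma 2.1 we have $N_{\mathcal E}=N_0((\pi))$ and $\mathfrak u_{\mathcal E}=\mathfrak u_0((\pi))$, where $\mathfrak u_0\subset\operatorname{End}(N_0)$ is a submodule over $k((z))$.

We claim that the slopes of $\mathfrak u_0$ are positive. The ring $R((z))$ is a principal ideal domain, so $\mathfrak u\cap\mathrm M_r(R((z)))$ is a $\tau$-stable direct summand of $\mathrm M_r(R((z)))$. The matrix $T$ of $\tau$ on this summand is invertible over $R((z))$, being a diagonal block of an invertible block triangular matrix. By Lemma 2.1(a), $T\bmod\pi$ is a matrix of $\mathfrak u_0$.

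Since $\mathfrak u$ has positive slopes, the products $T\sigma(T)\cdots\sigma^{n-1}(T)$ tend to zero $z$-adically. They still do so modulo $\pi$, which proves the claim.

Let $N_0=\bigoplus_\mu N_{0,\mu}$ be the slope decomposition. By the claim, $\mathfrak u_0$ maps $N_{0,\lambda}$ into $\bigoplus_{\mu>\lambda}N_{0,\mu}$. Hence $u\tau_N$ preserves $\mathrm{Fil}^\lambda=\bigoplus_{\mu\ge\lambda}N_{0,\mu}((\pi))$, and $\mathrm{gr}^\lambda=N_{0,\lambda}((\pi))$. ∎

## 4. Proofs of Theorem B and of Theorem A(1), (3)

Let $R$ be arbitrary again. Choose an isomorphism $\widehat R\cong k[[\pi]]$ and put $\kappa=k(C)$. The completion of $\mathcal O$ is then $\kappa[[\pi]]$, with $\sigma$ as in §2. For an $A$-motive or a $\sigma$-module over $F$, write $\widehat M=M\otimes\kappa((\pi))$.

Lattices over $\mathcal O$ correspond bijectively to lattices over its completion. So a $\sigma$-module $M$ over $F$ has good reduction if and only if $\widehat M$ is good.

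**Lemma 4.1.** *Let $\operatorname{Spec}A'\subset C$ be a nonempty affine open. Let $H$ be a finite projective $A'_L$-module and $\Lambda\subset H\otimes\kappa((\pi))$ a $\kappa[[\pi]]$-lattice. Then $H\cap\Lambda$ is a finite projective $A'_R$-module that spans $H$ over $L$ and $\Lambda$ over $\kappa[[\pi]]$.*

*Proof.* Put $\Lambda_0=\Lambda\cap(H\otimes F)$. Take generators of $H$ multiplied by a large power of $\pi$, together with an $\mathcal O$-basis of $\Lambda_0$ multiplied by a suitable element of $A'_R\smallsetminus\pi A'_R$. They generate a finite $A'_R$-submodule $H_0\subset H$ with $H_0[1/\pi]=H$ and $\mathcal OH_0=\Lambda_0$.

The reflexive hull of $H_0$ is the intersection of its localizations at the height one primes, namely $H\cap\Lambda_0$. It is projective because $A'_R$ is regular of dimension two. ∎

**Proposition 4.2.** *An $A$-motive $M$ has good reduction if and only if $\widehat M$ is good.*

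*Proof.* Necessity follows from $J\mathcal O=\mathcal O$. Conversely, let $\Lambda$ be the lattice spanned by a basis exhibiting goodness, and put $\mathcal M=M\cap\Lambda$. Then $\tau$ is a rational map of vector bundles $\sigma^*\mathcal M\dashrightarrow\mathcal M$. It is an isomorphism at every codimension one point of $\operatorname{Spec}A_R\smallsetminus V(J)$. By normality it is an isomorphism on this whole open set. ∎

The same argument on an affine cover of $C$ applies to a shtuka on $C_L$ with any number of legs. It extends the shtuka to $C_R$, with $\tau$ an isomorphism away from the closures of the legs.

**Reduction.** The hypotheses on isocrystals in Theorems A and B, and mixedness, are preserved by the base change $R\to\overline k[[\pi]]$. Goodness and semistability of $\widehat M$ can be checked after it, by Lemma 2.1(d). To prove these properties we may therefore assume that $R=k[[\pi]]$ with $k$ algebraically closed.

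Choose $d$ divisible by the degrees of the finitely many places under consideration. By Lemma 2.1(d) we may also replace $(q,\sigma,\tau)$ by $(q^d,\sigma^d,\tau^d)$. This rescales slopes by a positive factor.

Now $\sigma$ is an automorphism of $\kappa$, and it fixes every point $x\in C(k)$ above such a place $v$. Expansion at $x$ gives equivariant embeddings $F\to K$ and $\kappa\to\kappa_x=k((z))$. For $P=M\otimes K$ we have
$$P_\Gamma=\text{the $x$-component of }M_v,\qquad P_{\mathcal E}=\widehat M\otimes_{\kappa((\pi))}\kappa_x((\pi)).\tag{4.1}$$

The $x$-component of a weakly good isocrystal has the form $N_\Gamma$, where $N$ is a $\sigma$-module over $K$ with a matrix in $\mathrm{GL}_r(S_{(\pi)})$. In particular $N_{\mathcal E}$ is good.

*Remark.* The hypothesis of [HH] gives $P\cong N$ over $K$ at the outset. So (4.1), Lemma 2.1(d) and Proposition 4.2 already give their criterion, with no condition on $k$.

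**Proof of Theorem B.** (1) With the notation above, $P$ is isoclinic and $P_\Gamma$ embeds in some $N_\Gamma$ with $N_{\mathcal E}$ good. By Corollary 3.2(a), $P_{\mathcal E}$ is a subquotient of $N_{\mathcal E}$, hence good. By (4.1) and Lemma 2.1(d), $\widehat M$ is good.

(2) By Lemma 2.1(d), $\widehat M$ is semistable if and only if $P_{\mathcal E}$ is. Both assertions now follow from Corollary 3.2(c). ∎

**Proof of the first assertion of Theorem A.** If $\mathcal M$ is a model over $R$, then $\mathcal M\otimes Q_{v,R}$ is projective of constant rank over a product of principal ideal domains. It is therefore free, and any basis exhibits good reduction of $M_v$. ∎

**Proof of Theorem A(1).** Since $v\ne\ker c$ is finite, $J$ generates the unit ideal of $O_{v,L}$. Thus $M_v$ is isoclinic of slope zero. Apply Theorem B(1) and Proposition 4.2. ∎

**Proof of Theorem A(3).** The slopes $\lambda_i$ of $(M_i/M_{i-1})_\infty$ satisfy $\lambda_1>\dots>\lambda_s$. So the isocrystal $\operatorname{Hom}((M_i/M_{i-1})_\infty,(M_{i-1})_\infty)$ has positive slopes, and $1-\tau$ is bijective on it by the geometric series. Hence a linear section of $(M_i)_\infty\to(M_i/M_{i-1})_\infty$ can be corrected to an equivariant one. This gives
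$$M_\infty\cong\bigoplus_i(M_i/M_{i-1})_\infty$$
over the original field $L$.

If all $M_i/M_{i-1}$ have good reduction, then so does $M_\infty$. Conversely, if $M_\infty$ has good reduction, apply Theorem B(1) and Proposition 4.2 to each $M_i/M_{i-1}$. ∎

## 5. Special characteristic

We keep the reduction made in §4. The global input is the following inequality.

**Lemma 5.1.** *Let $U=\operatorname{Spec}A'\subset C$ be a nonempty affine open. Let $H$ be a finite projective $A'_L$-module with a $\sigma$-linear map $\tau\colon H\to H$. Suppose that a nonzero $e\in H\otimes\kappa((\pi))$ satisfies $\tau e=he$ with $h\in\kappa^\times$. Then*
$$\sum_{x\in U(k)}\operatorname{ord}_x(h)\ge0.$$

*Proof.* Multiplying any lattice by a large power of $\pi$ gives a lattice $\Lambda$ with $\tau\Lambda\subset\Lambda$ and $e\notin\Lambda$. Choose $n$ with $e\in\pi^{-n}\Lambda$. By Lemma 4.1,
$$(H\cap\pi^{-n}\Lambda)/(H\cap\Lambda)$$
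is a finitely generated $A'_k$-submodule that spans the finite-dimensional $\kappa$-space $\pi^{-n}\Lambda/\Lambda$. Intersecting it with the line spanned by the nonzero class of $e$ shows that
$$I=\{a\in\kappa: ae\in H+\Lambda\}$$
is a nonzero fractional ideal of $A'_k$.

The group $H+\Lambda$ is $\tau$-stable, so $h\,\sigma(I)\subset I$. The automorphism $\sigma$ permutes the points of $U(k)$. Hence $\sum_x\operatorname{ord}_x\sigma(I)=\sum_x\operatorname{ord}_xI$, and the inequality follows. ∎

**Proof of Theorem A(2) and (4).** Put $\Sigma=\{\varepsilon\}$ in case (2) and $\Sigma=\{\varepsilon,\infty\}$ in case (4). Let $U=C\smallsetminus\Sigma=\operatorname{Spec}A'$. In case (2), give $M$ its weight filtration. In case (4), give it the trivial filtration. Choose $d$ in §4 divisible by $\deg\varepsilon$ and $\deg\infty$.

By Theorem B(2) and Lemma 2.2(a), we can write $\widehat M=V(W,\nu)$. By Proposition 4.2 it suffices to show that $\nu=0$.

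Suppose that $\nu\ne0$. Let $\mathfrak n\subset\operatorname{End}_\kappa(W)$ be the smallest $\kappa$-subspace that contains all $\nu_n$, is closed under composition, and is stable under the operator induced by $\tau_W$. Put $m=\dim\mathfrak n>0$. Choose a generator $e$ of $\bigwedge^m\mathfrak n$ and write
$$\tau_We=he,\qquad h\in\kappa^\times.$$
We will show that the divisor of $h$ has positive degree.

*Step 1: the points above $\Sigma$.* Let $x$ lie above $v\in\Sigma$. The ideal $JQ_{v,R}$ is the unit ideal. For $v=\varepsilon$, it contains $a\otimes 1$ for any nonzero $a\in\ker c$. For $v=\infty$, it contains the unit $a(1-c(a)/a)$ for any nonconstant $a$.

Thus the $x$-component of $M_v$ has a matrix in $\mathrm{GL}_r(R((z)))$. So Corollary 3.3 applies to $P_{\mathcal E}=V(W_x,\nu)$, where $W_x=W\otimes_\kappa\kappa_x$.

By Lemma 2.2(c), the resulting filtration has the form $\mathrm{Fil}^\lambda=W^\lambda((\pi))$ for a filtration $(W^\lambda)$ of $W_x$. Its quotients $V(W^\lambda/W^{>\lambda},\nu)$ are good. Lemma 2.2(b) gives
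$$\nu_nW^\lambda\subset W^{>\lambda},$$
and $W^\lambda/W^{>\lambda}=D(\mathrm{gr}^\lambda)$ is isoclinic of slope $\lambda$.

The endomorphisms of $W_x$ that send every $W^\lambda$ into $W^{>\lambda}$ form a nilpotent, $\tau_W$-stable algebra. Its slopes are differences $\mu-\lambda$ with $\mu>\lambda$, so they are positive. This algebra contains all $\nu_n$, hence contains $\mathfrak n\otimes\kappa_x$. Therefore $\mathfrak n$ is nilpotent, and
$$\operatorname{ord}_x(h)>0\quad\text{for every $x$ above $\Sigma$.}\tag{5.1}$$

*Step 2: a stable module over $U$.* Let $H_F\subset\operatorname{End}(M\otimes F)$ be the submodule of endomorphisms preserving the filtration of $M$. We claim that $H_F=H\otimes F$ for a $\tau$-stable finite projective $A'_L$-module $H$.

Over $(C\smallsetminus\{\varepsilon,\infty\})_L$, the structure map of $M$ is an isomorphism. There we take the endomorphisms of $M$ preserving the filtration. This settles case (4).

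In case (2), the slopes of $H_F$ at $\infty$ are the differences $\lambda_i-\lambda_j$ with $i\le j$. They are nonnegative because $M$ is mixed. So we can extend across each point above $\infty$ by a $\tau$-stable lattice. This proves the claim.

*Step 3: the points of $U$.* By Lemma 2.2(c), each step of the filtration of $\widehat M$ is $W'((\pi))$, with $W'$ stable under $\tau_W$ and all $\nu_n$. The stabilizer of $W'$ in $\operatorname{End}(W)$ is a $\tau_W$-stable algebra, so it contains $\mathfrak n$. Hence
$$\mathfrak n((\pi))\subset H\otimes\kappa((\pi)).$$

The operator on $\operatorname{End}(\widehat M)$ is
$$\alpha\longmapsto(1+\nu)\,\tau_W(\alpha)\,(1+\nu)^{-1}.$$
Conjugation by $1+\nu$ preserves the nilpotent algebra $\mathfrak n((\pi))$. It acts trivially on each quotient $(\mathfrak n^i/\mathfrak n^{i+1})((\pi))$, so its determinant on $\mathfrak n((\pi))$ is $1$.

It follows that $\tau e=he$ in $(\bigwedge^mH)\otimes\kappa((\pi))$. Lemma 5.1 gives
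$$\sum_{x\in U(k)}\operatorname{ord}_x(h)\ge0.\tag{5.2}$$

By (5.1) and (5.2), the principal divisor of $h$ on the projective curve $C_k$ has positive degree. This is impossible, so $\nu=0$. ∎

## 6. The hypotheses cannot be dropped

Let $A=\mathbb F_q[t]$ and $j=t-c(t)$. For positive integers $a,b$, define $M(a,b)=L[t]e_1\oplus L[t]e_2$ by
$$\tau e_1=j^ae_1,\qquad\tau e_2=j^b(e_2+\pi^{-1}e_1).$$
This is an extension of positive tensor powers of the Carlitz motive. It is therefore effective and finitely generated over $L\{\tau\}$. For any scalar $y$,
$$\tau(e_2+ye_1)=j^b(e_2+ye_1)+j^b\big(\pi^{-1}+j^{a-b}\sigma(y)-y\big)e_1.\tag{6.1}$$

**Proposition 6.1.**

* (a) *$M(a,b)$ never has good reduction.*
* (b) *If $c(t)=0$, the local shtuka $M(2,1)\otimes L[[t]]$ extends over $R$.*
* (c) *For every $c$, the motive $M(1,2)$ is mixed and $M(1,2)_\infty$ has good reduction.*

*Proof.* (a) A lattice exhibiting goodness of $\widehat M(a,b)$ induces such lattices on the rank one submodule and quotient. Since $j$ is a unit in $\kappa[[\pi]]$, these are spanned by $e_1$ and by the class of $e_2$. So the lattice has a basis $e_1,\ e_2+ye_1$, and (6.1) gives
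$$\pi^{-1}+j^{a-b}\sigma(y)-y\in\kappa[[\pi]].$$
If $y$ is integral, the left side has a pole of order one. If $y$ has a pole of order $n\ge1$, the left side has a pole of order $qn$. Both cases are impossible.

(b), (c) The series
$$y=\sum_{n\ge0}(j^{a-b}\sigma)^n(\pi^{-1})$$
converges in $L[[t]]$ in case (b), and in $L[[1/t]]$ in case (c). By (6.1), the matrix of $\tau$ in the basis $e_1,\ e_2+ye_1$ is $\operatorname{diag}(j^a,j^b)$. Finally, $M(1,2)$ has a pure submotive of weight $1$ with pure quotient of weight $2$, so it is mixed. ∎

Thus in special characteristic the boundedness in the Hartl–Hüsken criterion is necessary for general $A$-motives. By Theorem A it can be removed for every mixed $A$-motive, and for every $A$-motive in generic characteristic.
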